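# Two-Sided Error Bounds for Randomized Subspace Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized subspace iteration is a standard method for computing leading singular values and low-rank approximations. Gu's analysis bounds its errors from above, with factors that grow with the dimension. We prove dimension-free upper and lower bounds that hold for every matrix, every number of iterations and every amount of oversampling. The excess Frobenius error of the rank-$k$ output is determined, up to factors depending only on the failure probability, by an explicit function of the singular values. Each computed singular value lies between two values given by one deterministic formula. We also show that the error of an individual singular value cannot in general be predicted to within an absolute constant.

**Key words:** low-rank approximation, subspace iteration, singular values, elementary symmetric polynomials.

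## 1. Introduction

Let $A=U\Sigma V^T$ be a real $m\times n$ matrix, $m\ge n$, with singular values $\sigma_1\ge\dots\ge\sigma_n>0$ and truncated SVD $A_k$. Full rank is no restriction, since zero singular values can be discarded. For $k\le\ell<n$, randomized subspace iteration (Algorithm 2.1) computes an $m\times \ell$ orthonormal matrix $Q$ and a rank-$k$ approximation $QB_k$. Put $\lambda_j=\sigma_j^2$, $\theta_j=\sigma_j(Q^TA)^2$ and
$$\mathcal E_k=\|A-QB_k\|_F^2-\|A-A_k\|_F^2=\sum_{j\le k}(\lambda_j-\theta_j).$$

**Theorem 1.1** (Gu [7, Theorem 5.8]). *Let $0\le p\le \ell-k$, $\tau_j=\sigma_{\ell-p+1}/\sigma_j$ and*
$$\mathcal C_\Delta=\frac{e\sqrt\ell}{p+1}\Big(\frac2\Delta\Big)^{\frac1{p+1}}\Big(\sqrt{n-\ell+p}+\sqrt\ell+\sqrt{2\log(2/\Delta)}\Big).$$
*After $q$ iterations, with probability at least $1-\Delta$,*
$$\lambda_j/\theta_j-1\le \mathcal C_\Delta^2\tau_j^{4q+2}\quad(j\le k),\qquad \mathcal E_k\le k\,\mathcal C_\Delta^2\sigma_{\ell-p+1}^2\tau_k^{4q}.$$
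*The last bound also holds for $\|A-QB_k\|_2^2-\sigma_{k+1}^2$.*

For fixed $p$ and $\Delta$, the factor $\mathcal C_\Delta^2$ has order $\ell n$. The bounds use only one trailing singular value, and they are weakest for $A=I$, where the errors vanish.

Saibaba [15] extended this analysis to angles and unitarily invariant norms. Musco and Musco [13] and Tropp and Webber [16] gave gap-free upper bounds, and Epperly and Webber [5] found sharp worst-case bounds for $q=0$. Results that are sharp for a given spectrum concern other quantities. The untruncated residual is understood asymptotically or at large stable rank [1, 3]. Canonical angles have two-sided bounds under oversampling and flatness hypotheses [4], and the largest angle has an exact distribution formula [17]. We know of no earlier matching bounds for $\theta_j$ or $\mathcal E_k$ that hold for all spectra.

Our conclusions are as follows.

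- The excess $\mathcal E_k$ is comparable to the explicit quantity (2.2), with no hypothesis on $A$, $q$, $k$ or $\ell$ (Theorem 5.5).
- Each $\theta_j$ lies between two values of the formula (2.1), taken at parameters that depend only on the failure probability (Theorem 5.4).
- The exponents of the failure probability are optimal. An individual error $\lambda_j-\theta_j$ is determined within a factor $O(j^2)$, and a factor $j$ is unavoidable (Section 6).

Section 2 defines the algorithm and the predictions, and Section 3 collects preliminaries. Sections 4 and 5 contain the deterministic and statistical analysis. Section 6 treats sharpness. The main probabilistic estimate is proved in the Appendix.

Predicting eigenvalues by the roots of an expected characteristic polynomial is an idea from finite free probability [6, 12]. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

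## 2. Algorithms

### 2.1. The Randomized Algorithm

**Algorithm 2.1. Randomized Subspace Iteration** [7, 9]

**Input:** $A$, and integers $q\ge0$ and $1\le k\le\ell<n$. **Output:** a rank-$k$ approximation.

1. Draw an $n\times\ell$ standard Gaussian matrix $\Omega$.
2. Find an orthonormal basis $Q$ of the range of $(AA^T)^qA\Omega$.
3. Return $QB_k$, where $B_k$ is the rank-$k$ truncated SVD of $Q^TA$.

Let $w_i=\sigma_i^{4q+2}$, $W=\operatorname{diag}(w_i)$ and $\Lambda=\operatorname{diag}(\lambda_i)$. By rotational invariance we may take $A=\Sigma$. Then $Q$ spans the range $\mathcal S$ of $W^{1/2}G$, where $G$ is $n\times\ell$ standard Gaussian with rows $g_i^T$. We write $u_j$ for the $j$-th coordinate vector.

### 2.2. Predicted Values

We identify vectors with diagonal matrices. For symmetric $D$ we use the following notation.

- $n_+(D)$ is the number of positive eigenvalues.
- $e_i(D)$ is the $i$-th elementary symmetric polynomial of the eigenvalues.
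- $\nu_r(D)$ is the number of sign changes in $1,-e_1(D),e_2(D),\dots,(-1)^re_r(D)$, zeros omitted.
- $D_{[K]}=D_+-KD_-$, where $D_\pm\succeq0$ are the positive and negative parts of $D$.

For nonnegative vectors put $\rho_i=e_i/e_{i-1}$, with $\rho_i=0$ when $e_i=0$.

For $j\le r\le \ell$ and $K>0$, define
$$\vartheta_j^r(K)=\sup\big\{t:\ \nu_r\big((W(\Lambda-tI))_{[K]}\big)\ge j\big\}.\tag{2.1}$$
This can be found by bisection, at $O(nr)$ operations per step. By Lemma 3.1 below, $\vartheta_j^r(1)$ is the $j$-th largest root of
$$\sum_{|S|=r}\ \prod_{i\in S}\sigma_i^{4q+2}(\sigma_i^2-t).$$

For the Frobenius error, fix $k\le r$. Put $M=\Lambda-\lambda_kI$ and $\delta_i=|\lambda_i-\lambda_k|$. Let $\bar y_1^r\le\dots\le\bar y_r^r$ be the roots of $y\mapsto e_r(W(yI-M_-))$, and let $b^{(j)}=(w_i(\delta_i+\delta_j))_{i\ne j}$. Define
$$\Phi_k^r=\sum_{j\le k}\big(\bar y_j^r+\bar R_j^r\big),\qquad \bar R_j^r=\min\big\{\delta_j,\ \rho_r(b^{(j)})/w_j\big\}.\tag{2.2}$$

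## 3. Setup

We write $y\setminus i$ for the vector $y$ with entry $i$ deleted.

**Lemma 3.1.** *Let $D$ be symmetric of order $n\ge r$.*

*(a) If $H\succ0$, then $t\mapsto e_r(D-tH)$ has $r$ real roots, and exactly $\nu_r(D-t_0H)$ of them exceed $t_0$.*

*(b) $\nu_r$ is lower semicontinuous and nondecreasing in the Loewner order. If $D'\prec D$, then $\nu_r(D)+\nu_r(-D')\ge r$.*

*(c) Each of $\nu_r(D)-\nu_{r-1}(D)$, $\ \nu_r(D+vv^T)-\nu_r(D)$ and $\nu_r(y)-\nu_{r-1}(y\setminus i)$ is $0$ or $1$. Also $\nu_r(D)\le n_+(D)$.*

**Proof.** The polynomial $e_r(D-tI)$ is a multiple of the $(n-r)$-th derivative of the characteristic polynomial. It is therefore real-rooted, and Descartes' rule gives (a) for $H=I$. Thus $e_r$ is a hyperbolic polynomial whose cone contains the positive definite matrices. Gårding's theory [10, Theorems 2.9, 2.12, 2.15] says that the roots are real in every direction of the cone, that their signs do not depend on the direction, and that they increase strictly when an element of the cone is added. This gives (a) and (b).

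The first claim in (c) is immediate, and it implies the last. The other two follow from V. Markov's lemma that differentiation preserves interlacing [14]. **Q.E.D.**

Checking the two signs of an entry shows that, for vectors and $L\ge1$,
$$y'\ge y\ \text{ and }\ y'\ge Ly\quad\Longrightarrow\quad y'_{[LK]}\ge L\,y_{[K]}.\tag{3.1}$$

Let $a,b\ge0$ have at least $r$ positive entries in total, and put
$$f(z)=e_r(a,-zb)=\sum_i e_i(a)e_{r-i}(b)(-z)^{r-i}.$$
Delete the zero entries and apply Lemma 3.1(a) with $D=(a,-b)$, $H=(a,b)$ and $z=(1+t)/(1-t)$. It follows that $f$ has roots $\mu_1(a,b)\ge\dots\ge\mu_r(a,b)$ in $[0,\infty]$, where a drop in degree counts as roots at $\infty$. They depend continuously on $(a,b)$, and
$$\nu_r(a,-zb)=\#\{i:\mu_i>z\}\quad(z>0),\qquad \rho_i(\mu)=\frac{\rho_i(a)}{\rho_{r-i+1}(b)}\quad\text{if }e_r(b)>0.\tag{3.2}$$

For $y\ge0$, let $T_i(y)$ be the sum of all but the $i-1$ largest entries, and let $\eta_y(s)=\sum_i sy_i/(1+sy_i)$. Parts (a) and (c) of the next lemma are known; see [8] and [2].

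**Lemma 3.2.**

*(a) For $y\ge0$ and $i\le r$, we have $T_r/r\le\rho_r\le T_i/(r-i+1)$. Moreover $\rho_r$ is nondecreasing in each entry and nonincreasing in $r$.*

*(b) If all $y_i>-1$ and $\sum_i y_i/(1+y_i)\ge r$, then $e_r(y)\ge\dots\ge e_0(y)=1$.*

*(c) If $y>0$ has length at least $r$, then $r-1\le\eta_y(1/\rho_r)\le r$.*

*(d) For such $y$, $\min\{\rho_{r-2},T_r\}\le68\rho_r$, where $\rho_{r-2}=\infty$ for $r\le2$.*

**Proof.** (a) The lower bound follows from $re_r=\sum_{|S|=r-1}\prod_{l\in S}y_l\sum_{l\notin S}y_l$. For the upper bound, every $r$-set contains at least $r-i+1$ of the entries counted in $T_i$. Both monotonicity claims are Newton's inequalities.

(b) Use induction on $r$ in the identity
$$re_r=e_{r-1}\sum_i\frac{y_i}{1+y_i}+\sum_i\frac{y_i^2}{1+y_i}\big(e_{r-1}(y\setminus i)-e_{r-2}(y\setminus i)\big).$$
Each $y\setminus i$ satisfies the hypothesis for $r-1$, so the last sum is nonnegative.

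(c) By (b), $\eta_y(s)\ge r$ implies $s\rho_r\ge1$. This gives the upper bound. Applying it to the reciprocals of the entries gives the lower bound.

(d) For $r\le2$ use (a). Otherwise sort $y$ decreasingly, scale so that $\rho_r=1$, and suppose $\rho_{r-2}>9$. By (c),
$$\sum_i\frac{8y_i}{(1+y_i)(9+y_i)}=\eta_y(1)-\eta_y(1/9)\le3.$$
If $y_r\ge9$, the left side is at least $3.6\sum_{i\le r}1/y_i=3.6/\rho_r(y_1,\dots,y_r)\ge3.6$, which is impossible. Hence $y_r<9$, and $8T_r/180\le3$. **Q.E.D.**

## 4. Deterministic Analysis

### 4.1. Splitting the Frobenius Error

Let $y_1\le\dots\le y_\ell$ be the eigenvalues of $Q^TM_-Q$. For $j\le k$ put
$$R_j=\min_{v\in\mathcal S}\ (v-u_j)^T(M_++M_-+\delta_jI)(v-u_j).$$

**Theorem 4.1.** *For every $\ell$-dimensional subspace $\mathcal S$,*
$$\tfrac13\sum_{j\le k}(y_j+R_j)\le\mathcal E_k\le4\sum_{j\le k}(y_j+R_j).$$

**Proof.** For an orthogonal projector $\Pi$ onto a subspace of $\mathcal S$, put
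$$\operatorname{cost}(\Pi)=\operatorname{tr}M_+-\operatorname{tr}M\Pi=\operatorname{tr}M_+(I-\Pi)+\operatorname{tr}M_-\Pi .$$
By Ky Fan's principle, $\mathcal E_k$ is the least cost at rank $k$. In particular $\mathcal E_k\ge\sum_{j\le k}y_j$. The least cost over all ranks is
$$F=\mathcal E_k-\sum_{j\le k}(\lambda_k-\theta_j)_+.$$
Since $M\succeq-M_-$, we have $\lambda_k-\theta_j\le y_j$, so $F\le\mathcal E_k\le F+\sum_{j\le k}y_j$. It remains to prove $\frac12\sum R_j\le F\le4\sum R_j$.

Let $J=\operatorname{diag}(I_k,0)$. Let $X=XJ$ range over the matrices with columns in $\mathcal S$, and put $Z=X-J$. Then $\sum R_j$ is the minimum of
$$\|M_+^{1/2}Z\|_F^2+\|ZM_+^{1/2}\|_F^2+\|M_-^{1/2}X\|_F^2.$$
For $X=\Pi J$ this is at most $2\operatorname{cost}(\Pi)$. Hence $\sum R_j\le2F$.

Conversely, take the minimizing $X$. Let $\Pi$ be the spectral projector of $XX^T$ for the eigenvalues at least $1/4$. Then $\operatorname{tr}M_-\Pi\le4\|M_-^{1/2}X\|_F^2$. Multiply the identity $(XX^T-I)J=Z+XZ^TJ$ by $I-\Pi$ on the left and by $M_+^{1/2}$ on the right. Since $\|(I-\Pi)X\|_2\le1/2$, we get
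$$\tfrac34\|(I-\Pi)M_+^{1/2}\|_F\le\|ZM_+^{1/2}\|_F+\tfrac12\|M_+^{1/2}Z\|_F.$$
Squaring gives $\operatorname{cost}(\Pi)\le4\sum R_j$. **Q.E.D.**

### 4.2. Bounds on the Predicted Values

**Lemma 4.2.** *Let $a$ be sorted decreasingly, with $a_j>0$. Put $d=r-j+1$, $T=T_j(a)$, $H=\sum_{i\le j}1/a_i$ and $a_i^\flat=\min\{a_i,a_j\}$. Then*
$$\frac1{H\rho_d(b)}\le\mu_j(a,b)\le\frac T{\rho_d(b)},\qquad \mu_j(a,b)\le Cj^2\mu_j(a^\flat,b).$$

**Proof.** By continuity, assume that $a$ and $b$ are positive and of length at least $r$. Scale so that $\rho_d(b)=1$.

Deleting the $a_i$ with $i>j$ does not increase $\mu_j$. After this deletion, $\mu_j=T_j(\mu)\ge\rho_j(\mu)=1/H$. By Lemma 3.1(c), $\mu_j(a,b)$ is at most the largest root of $e_d(a_j,a_{j+1},\dots,-zb)$, and these roots sum to $T$. This proves the first two inequalities.

Put $\beta_i=1/\rho_{d-i+1}(b)\le1$ for $i\le d$. Let $v=\eta_b'(1)\le d$ and $\kappa=\max\{1,\lfloor v/2\rfloor\}$. For $s\le1$ we have $(1-s)v\le\eta_b(1)-\eta_b(s)\le v/s$. Lemma 3.2(c) gives $i-2\le\eta_b(1)-\eta_b(\beta_i)\le i$. Hence
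$$\beta_\kappa\ge1/2,\qquad\beta_i\le12\kappa/i .$$

We claim that $\mu_j(a,b)\le8(a_j+T/\kappa)$. For $v<4$ we have $\kappa=1$, and this is already proved. For $v\ge4$ we have $\eta_b(2)\ge\eta_b(1)+v/2\ge d+v/4$. With $z=\max\{4a_j,16T/v\}$, the vector $(2b,-2a_j/z,-2a_{j+1}/z,\dots)$ satisfies Lemma 3.2(b) with $d$ in place of $r$. So $\nu_d(a_j,a_{j+1},\dots,-zb)=0$ and $\mu_j\le z$, which proves the claim.

Now let $\mu_i$ denote the roots for $(a^\flat,b)$. We know that $\mu_j\ge a_j/j$. This finishes the proof if $T\le2(j+\kappa)a_j$. Otherwise, Lemma 3.2(a) and (3.2) give
$$T_j(\mu)\ge\kappa\,\rho_{j+\kappa-1}(a^\flat)\,\beta_\kappa\ge\frac{\kappa T}{4(j+\kappa)}.$$
Take $i=192(j+\kappa)$ and $l=j+i-1$. Either $l>r$ and $T_l(\mu)=0$, or
$$T_l(\mu)\le l\rho_l(a^\flat)\beta_i\le2T\beta_i\le\frac{\kappa T}{8(j+\kappa)}.$$
Thus $\mu_j\ge(T_j(\mu)-T_l(\mu))/i\ge cT/(j^2\kappa)$. Together with $\mu_j\ge a_j/j$ and the claim, this completes the proof. **Q.E.D.**

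**Theorem 4.3.** *Let $\varepsilon_j^r(K)=\lambda_j/\vartheta_j^r(K)-1$. For $L\ge1$,*
$$\vartheta_j^r(LK)\ge\vartheta_j^r(K)/L,\qquad\varepsilon_j^r(LK)\le Cj^2L\,\varepsilon_j^r(K).\tag{4.1}$$
*Moreover,*
$$\varepsilon_j^r(K)\le Kj\sum_{i>r}\Big(1-\frac{\lambda_i}{\lambda_j}\Big)\frac{w_i}{w_j},\qquad\Phi_k^r\le2\sum_{j\le k}\sum_{i>r}(\lambda_j-\lambda_i)\frac{w_i}{w_j}.\tag{4.2}$$

**Proof.** The first part of (4.1) is (3.1) applied to $W(\Lambda/t-I)$.

At $t=\lambda_j/(1+\varepsilon)$ this matrix has entries $w_i(\lambda_i/\lambda_j-1+\varepsilon\lambda_i/\lambda_j)$. Take $\varepsilon>0$ such that none vanishes, and write them as $(a,-b)$. Then $a$ is decreasing and $a_j=w_j\varepsilon$. The condition in (2.1) reads $\mu_j(a,b)>K$.

Multiplying $\varepsilon$ by $L'\ge1$ does not increase $b$, and it replaces $a$ by a vector at least $L'a^\flat$. Lemma 4.2 therefore gives the second part of (4.1). It also gives the first part of (4.2), because $H\le j/(w_j\varepsilon)$ and $\rho_d(b)\le\sum_{i>r}w_i(1-\lambda_i/\lambda_j)$.

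Finally, $\bar R_j^r\le\sum_{i>r}(\lambda_j-\lambda_i)w_i/w_j$ by Lemma 3.2(a). Let $a=(w_i)_{i\le k}$ and $b=(w_i\delta_i)_{i>k}$. Since $W(yI-M_-)\ge(ya,-b)$ for $y>0$, we have $\bar y_j^r\le1/\mu_j(a,b)$. Using (3.2), after appending small entries to $b$ if necessary,
$$\sum_{j\le k}\bar y_j^r\le\rho_{r-k+1}(b)\sum_{j\le k}\frac1{w_j}\le\sum_{j\le k}\sum_{i>r}\frac{w_i\delta_i}{w_j}.\qquad\textbf{Q.E.D.}$$

## 5. Statistical Analysis

### 5.1. Statistical Tools

The main tool compares the inertia of $G^TDG$ with the sign count $\nu_r$. Its proof is in the Appendix. We write $C_p=(p+2)^C$.

**Proposition 5.1.** *Let $D$ be symmetric, and let $G$ be standard Gaussian with $r+p$ columns, $p\ge0$. If $\nu_r(D_{[K]})\ge j$, then*
$$\mathbb P\{n_+(G^TDG)<j\}\le(C_p/K)^{(p+1)/2}.$$

**Corollary 5.2.** *Let $r=\ell-p\ge j$ and $K\ge1$. Then*
$$\mathbb P\{\theta_j<\vartheta_j^r(K)\}\le(C_p/K)^{(p+1)/2},\qquad\mathbb P\{\theta_j>\vartheta_j^\ell(1/K)\}\le(C_0/K)^{1/2}.\tag{5.1}$$
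*For $(Z,\bar Z)=(y_j,\bar y_j)$ or $(R_j,\bar R_j)$,*
$$\mathbb P\{Z>2K\bar Z^r\}\le(C_p/K)^{(p+1)/2},\qquad\mathbb P\{Z<\bar Z^\ell/(2K)\}\le(C_0/K)^{1/2}.\tag{5.2}$$
*For $R_j$ it suffices that $r\ge1$.*

**Proof.** Put $D(t)=W(\Lambda-tI)$. By Sylvester's law of inertia, $\theta_j>t$ exactly when $n_+(G^TD(t)G)\ge j$. Apply Proposition 5.1 and let $t\uparrow\vartheta_j^r(K)$ to get the first bound.

For $t>\vartheta_j^\ell(1/K)$, Lemma 3.1(b) gives $\nu_\ell((-D(t))_{[K]})\ge\ell-j+1$. Proposition 5.1 for $-D(t)$ then gives the second bound.

This argument works for any diagonal matrix in place of $\Lambda$, with $W$ unchanged. Take $-M_-$ and apply (3.1) to $W(yI-M_-)$. This gives (5.2) for $y_j$.

If $\delta_j=0$, then $R_j=\bar R_j^r=0$. Otherwise, solving the least squares problem gives
$$R_j=\Big(\frac1{2\delta_j}+w_js_j\Big)^{-1},\qquad s_j=g_j^TY^{-1}g_j,\qquad Y=\sum_{i\ne j}b_i^{(j)}g_ig_i^T .$$
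Now $s_j>z$ exactly when $g_jg_j^T-zY$ has a positive eigenvalue, and $\mu_1(1,b^{(j)})=1/\rho_r(b^{(j)})$. The same two applications of Proposition 5.1 bound the probabilities of $s_j<1/(K\rho_r(b^{(j)}))$ and of $s_j>K/\rho_\ell(b^{(j)})$. **Q.E.D.**

### 5.2. Average Case Error Bounds

**Theorem 5.3.** *If $k\le\ell-2$, then $c\,\Phi_k^\ell\le\mathbb E\,\mathcal E_k\le C\,\Phi_k^{\ell-2}$.*

**Proof.** Integrating (5.2) with $p=2$ gives $\mathbb EZ\le C\bar Z^{\ell-2}$. Its second part gives $\mathbb EZ\ge c\bar Z^\ell$. Apply Theorem 4.1. **Q.E.D.**

### 5.3. Large Deviation Bounds

**Theorem 5.4.** *Let $1\le j\le\ell-p$, $p\ge0$ and $0<\Delta<1$. With probability at least $1-\Delta$,*
$$\vartheta_j^{\ell-p}\big(C_p\Delta^{-2/(p+1)}\big)\le\sigma_j(Q^TA)^2\le\vartheta_j^\ell(c\Delta^2).$$

**Theorem 5.5.** *Let $0\le p\le\ell-k$ and $0<\Delta<1$. With probability at least $1-\Delta$,*
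$$c\,\Delta^2\,\Phi_k^\ell\ \le\ \|A-QB_k\|_F^2-\|A-A_k\|_F^2\ \le\ C_p\,\Delta^{-2/(p+1)}\,\Phi_k^{\ell-p}.$$
*The upper bound also holds for $\|A-QB_k\|_2^2-\sigma_{k+1}^2$.*

**Remark 5.1.** The parameter $p$ belongs to the analysis only, and $p=0$ is always allowed. With this choice the two sides of Theorem 5.5 differ by a factor $C\Delta^{-4}$. So at a fixed failure probability, no other bound on $\mathcal E_k$ can be smaller by more than a constant factor, for any matrix.

**Remark 5.2.** Take $p=0$ in Theorem 5.4 and apply (4.1). Then $\theta_j$ is within a factor $C\Delta^{-2}$ of the root $\vartheta_j^\ell(1)$, which is a two-sided form of the rank-revealing property in [7]. The relative error $\lambda_j/\theta_j-1$ lies in an interval whose endpoints differ by a factor at most $Cj^2\Delta^{-4}$. For $j=1$, the case of norm estimation, it is determined up to constants.

**Remark 5.3.** By (4.2), these theorems imply each inequality of Theorem 1.1 up to a factor depending only on $p$. In the Frobenius bound, $\ell n\,\sigma_{\ell-p+1}^2\tau_k^{4q}$ is replaced by at most $\sum_{i>\ell-p}\sigma_i^2(\sigma_i/\sigma_k)^{4q}$.

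**Proof of Theorem 5.4.** Choose the two values of $K$ in (5.1) so that each probability is at most $\Delta/2$. **Q.E.D.**

**Proof of Theorem 5.5.** The 2-norm claim follows from Gu's inequality $\|A-QB_k\|_2^2\le\sigma_{k+1}^2+\mathcal E_k$ [7, Theorem 3.4]. By Theorem 4.1, it remains to bound the sum $\mathcal Z$ of the $2k$ variables $y_j,R_j$. Put $r=\ell-p$ and $s=(p+1)/2$.

*Lower bound.* Add up $\bar Z^\ell$ over those variables with $Z<\bar Z^\ell/(2K)$. By (5.2), this sum has mean at most $(C_0/K)^{1/2}\Phi_k^\ell$. By Markov's inequality, $\mathcal Z\ge\Phi_k^\ell/(4K)$ except with probability $2(C_0/K)^{1/2}$.

*Upper bound for $p\ge2$.* Here $s\ge3/2$. Integrating (5.2) gives $\mathbb E[Z;\mathcal B]\le6C_p\bar Z^r\,\mathbb P(\mathcal B)^{1-1/s}$ for every event $\mathcal B$. Sum this with $\mathcal B=\{\mathcal Z>K\Phi_k^r\}$ to obtain $\mathbb P(\mathcal B)\le(6C_p/K)^s$.

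*Upper bound for $p\le1$.* The tails in (5.2) are now too heavy to be summed, so we isolate their common source. We first show, for $\delta_j>0$ and $b=b^{(j)}$, that
$$\min\Big\{w_j\delta_j,\ \rho_{r-2}(b),\ \sum_{i>r}b_i\Big\}\le Cw_j\bar R_j^r.\tag{5.3}$$
For $i\le k$, the $b_i$ are nonincreasing and at least $w_k\delta_j$. For $i\ge k$ we have $b_i=\psi(\lambda_i)$, where $\psi(x)=x^{2q+1}(\lambda_k+\delta_j-x)$ is unimodal on $[0,\lambda_k]$ and $\psi(\lambda_k)=w_k\delta_j$.

If $\delta_j\ge\lambda_k/(2q+1)$, then $\psi$ increases on $[0,\lambda_k]$, so $T_r(b)=\sum_{i>r}b_i$. Otherwise $w_k\ge w_j/e$. Since $\min\{b_i,w_k\delta_j\}$ is nonincreasing in $i$, we then have
$$T_r(b)\ge\min\Big\{w_j\delta_j/e,\ \sum_{i>r}b_i\Big\}.$$
In both cases Lemma 3.2(d) gives (5.3).

We split the nonzero variables into three groups. It suffices to show that the sum of each group exceeds $CK\Phi_k^r$ with probability at most $CK^{-s}$, for $K\ge1$.

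The first group consists of the $y_j$ with $j\ge k-1$. It is covered by (5.2).

The second group consists of the $y_j$ with $j\le k-2$, and of the $R_j$ for which one of the first two terms attains the minimum in (5.3). Apply (5.2) with $p+2$ in place of $p$. With Lemma 3.1(c), it gives $\mathbb Ey_j\le C\bar y_j^{r-2}\le C\bar y_{j+2}^r$. With $R_j\le2\delta_j$, it gives $\mathbb ER_j\le C\bar R_j^r$. Markov's inequality suffices, since $s\le1$.

For the remaining $R_j$, let $G_1$ consist of the first $r$ rows of $G$. Testing with the $j$-th column of $w_j^{-1/2}W^{1/2}GG_1^\dagger$ gives
$$R_j\le\sum_{i>r}\frac{b_i^{(j)}}{w_j}Z_{ij},\qquad Z_{ij}=(GG_1^\dagger)_{ij}^2 .$$
By (5.3), the coefficients in this group add up to at most $C\Phi_k^r$. Each $Z_{ij}$ is distributed as a ratio $\chi_1^2/\chi_{p+1}^2$ of independent variables.

Condition on the singular values of $G_1$. Its left singular vectors are uniformly distributed, so every $Z_{ij}$ has conditional mean $\omega=\|G_1^\dagger\|_F^2/r$ and conditional second moment at most $9\omega^2$. The Paley–Zygmund inequality gives
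$$\mathbb P\{\omega>K\}\le36\,\mathbb P\{Z_{ij}>K/2\}\le CK^{-s}.$$
By the conditional Minkowski and Markov inequalities, the required probability is at most $\mathbb E\min\{1,9\omega^2/K^2\}\le CK^{-s}$. **Q.E.D.**

## 6. Sharpness

If $n=\ell+1$, then $\mathcal S$ is distributed as the hyperplane orthogonal to $W^{-1/2}x$, with $x$ standard Gaussian. The $\theta_j$ that are not eigenvalues of $\Lambda$ then solve
$$\sum_i\frac{x_i^2}{w_i(\lambda_i-\theta)}=0.\tag{6.1}$$

Take $j=k=1$, $\ell=p+1$ and $\lambda_1>\lambda_2=\dots=\lambda_n$. The two events in (5.1) become $x_1^2>K\ell\chi_\ell^2$ and $x_1^2<\chi_\ell^2/(K\ell)$. Their probabilities have orders $K^{-(p+1)/2}$ and $K^{-1/2}$. So both exponents of $\Delta$ in Theorem 5.4 are optimal. Letting $\lambda_2/\lambda_1\to0$ shows the same for Theorem 5.5.

Theorem 5.5 determines every partial sum of the errors $\lambda_j-\theta_j$ up to constants. The corresponding statement for a single error is false, whatever the predictor.

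**Proposition 6.1.** *For all $j\ge2$ and $q\ge0$, there are $A$, $\ell$ and $\gamma>0$ such that each of the events $\lambda_j-\theta_j>\gamma$ and $\lambda_j-\theta_j<\gamma/j$ has probability at least $c$.*

**Proof.** Take $\ell=j$, $n=j+1$, $\lambda_1=\dots=\lambda_{j-1}=1+\gamma$ and $\lambda_j=1$. Choose $\lambda_n$ so that $w_n=\gamma/j$. By (6.1), as $\gamma\to0$ the ratio $(\lambda_j-\theta_j)/\gamma$ converges almost surely to the positive solution $u$ of
$$\frac{\chi_{j-1}^2}{1+u}+\frac{x_j^2}u=jx_n^2 .$$
If $x_n^2\le1/4$ and $\chi_{j-1}^2\ge j/2$, then $u>1$. If $x_n^2\ge3$, $\chi_{j-1}^2\le2j$ and $x_j^2\le1$, then $u<1/j$. Both events have probability bounded below uniformly in $j$. **Q.E.D.**

## 7. Conclusions and Future Work

For every matrix, the computed singular values and the excess Frobenius error of Algorithm 2.1 are determined up to constants by elementary symmetric polynomials in the singular values.

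Several questions remain open. The absolute constants from our proof are very large, and we do not know whether $C_p$ must grow with $p$. The best possible interval for an individual error has ratio of order between $j$ and $j^2$. For the excess 2-norm error we have proved only an upper bound.

## Appendix. Proof of Proposition 5.1

We reveal the columns of $G$ one at a time and follow the predicted root. A smoothed version of this root has summable drift and variance. A crude estimate handles the last few columns.

Put $s=(p+1)/2$. We use two standard bounds:
$$\mathbb P\{\sigma_{\min}(G')^2\le y\}\le(e^2(j+p)y)^s,\qquad\mathbb P\Big\{\Big|\sum_ic_i(x_i^2-1)\Big|>u\|(c_i)\|_2\Big\}\le Ce^{-cu}.\tag{A.1}$$
Here $G'$ is $j\times(j+p)$ standard Gaussian, $x$ is a standard Gaussian vector, and the $c_i$ are complex. The first follows from [9, Proposition A.3], and is elementary for $j=1$. The second follows from [11, Lemma 1].

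Call $D$ *$r$-regular* if it has at least $r$ eigenvalues of each sign. If $\operatorname{rank}D\le r+p$, then $n_+(G^TDG)=n_+(D)\ge j$ almost surely. Otherwise $G^TDG$ is almost surely nonsingular. We may then append $r$ eigenvalues $\epsilon$ and $r$ eigenvalues $-\epsilon$, and let $\epsilon\to0$; the hypothesis persists by lower semicontinuity.

So assume that $D=\operatorname{diag}(a,-b)$ is $r$-regular, with zero eigenvalues deleted. Write $\mu_i(a,b)=e^{t_i}$ and $P=\mathbb P\{n_+(G^TDG)<j\}$. By (3.2), it suffices to prove $P\le C_p^se^{-st_j}$.

**Step 1: a crude bound.** We show that
$$P\le\big(C(r+p)^6\big)^se^{-st_j}.\tag{A.2}$$
Let $d=r-j+1$, $T_a=T_j(a)$ and $T_b=T_d(b)$. Lemma 3.2(a) and (3.2) give $\mu_j\le j\rho_j(\mu)\le r^2T_a/T_b$.

Restrict the form $G^TDG$ to the orthogonal complement of the rows of $G$ belonging to the $d-1$ largest $b_i$. This space has dimension $j+p$. There the form is $X_a-X_b$, where $X_a$ and $X_b$ are independent weighted sums of Gaussian outer products, and the weights of $X_b$ sum to $T_b$. Failure forces the $j$-th largest eigenvalue $\xi$ of $X_a$ to be at most $\operatorname{tr}X_b$.

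Since $\sum_i\min\{a_i,T_a/j\}\ge T_a$, the vector $a$ dominates $T_a/j$ times a convex combination of indicator vectors of $j$-sets $S$. The sum of the $p+1$ smallest eigenvalues is concave and monotone. Hence $(p+1)\xi$ is at least $T_a/j$ times an average of variables $\sigma_{\min}(G_S')^2$, each $G'_S$ being $j\times(j+p)$ Gaussian.

If such an average is at most $y$, then half of its weight lies on terms at most $2y$. Markov's inequality and (A.1) therefore give
$$\mathbb P\{\xi\le y\}\le\big(C(r+p)^3y/T_a\big)^s.$$
Finally $\mathbb E(\operatorname{tr}X_b)^s\le(3(r+p)T_b)^s$, which proves (A.2).

**Step 2: revealing one column.** Let $r\ge2$ and $G=[x,G_*]$. Define
$$D/x=D-\frac{Dxx^TD}{x^TDx},\qquad\iota(D)=\mathbf 1\{x^TDx>0\},\qquad\nu^x(D)=\iota(D)+\nu_{r-1}(D/x).$$
Almost surely $D/x$ is $(r-1)$-regular, and
$$n_+(G^TDG)=\iota(D)+n_+\big(G_*^T(D/x)G_*\big).\tag{A.3}$$

Let $d_i(z)$ be the entries of $D_{[z]}$, and put
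$$f(z)=e_r(D_{[z]}),\qquad\pi_i(z)=\frac{d_i(z)\,e_{r-1}(d(z)\setminus i)}{f(z)},\qquad R=\frac1r\sum_ix_i^2\pi_i .$$
Then $\sum_i\pi_i=r$, and $f_x=Rf$ is a polynomial of degree $r$ with $f_x(0)\ne0$.

For $P_\alpha=(I+\alpha xx^T)^{1/2}$, the rank-one determinant formula gives
$$\det(I+uP_\alpha DP_\alpha)=\det(I+uD)+\alpha u\,(x^TDx)\det(I+uD/x),\tag{A.4}$$
and also $e_r(P_\alpha D_{[z]}P_\alpha)=f(z)+\alpha rf_x(z)$. Apply Lemma 3.1(a) with $H=P_\alpha|D|P_\alpha$, as in (3.2), and let $\alpha\to\infty$. We find that $f_x$ has positive roots $e^{t_1^x}\ge\dots\ge e^{t_r^x}$. For all but finitely many $z>0$, the signs of the coefficients in (A.4) show that $\nu_r(P_\alpha D_{[z]}P_\alpha)=\nu^x(D_{[z]})$ for large $\alpha$.

Let $N(t)$, $N_x(t)$ and $N_*(t)$ count the roots above $e^t$ of $f$, $f_x$ and $e_{r-1}((D/x)_{[z]})$, respectively. We have shown that $N_x(t)=\nu^x(D_{[e^t]})$ for almost every $t$. We claim that, almost everywhere,
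$$|N-N_x|\le1,\qquad N_x(t)\le\iota(D)+N_*(t)\quad(t>0).\tag{A.5}$$
The first claim follows from Lemma 3.1(c). Indeed, $D/x-D$ has rank one, and it is negative semidefinite when $\iota=1$ and positive semidefinite when $\iota=0$. The same holds with $D_{[z]}$ in place of $D$.

For the second claim, let $z=e^t>1$. Then $D_{[z]}\preceq D$ and $D_{[z]}\preceq zD$. By Weyl's inequality, the ordered eigenvalues of $P_\alpha D_{[z]}P_\alpha$ are at most those of $(P_\alpha DP_\alpha)_{[z]}$. The same order therefore holds for $\nu_r$.

By (A.4), one eigenvalue of $P_\alpha DP_\alpha$ tends to infinity with the sign of $x^TDx$, and the others tend to the nonzero eigenvalues of $D/x$. So $\nu_r((P_\alpha DP_\alpha)_{[z]})\to\iota(D)+N_*(t)$ for almost every $t$. This proves (A.5).

**Step 3: large jumps.** For $r\ge24s$ we show that
$$\mathbb E\,e^{2s(t_j-t_j^x)}\le C^s.\tag{A.6}$$
Let $\varsigma(u)=1/(1+e^{-u})$. Factoring $f$ and $f_x$ gives
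$$\frac d{dt}\log R(-e^t)=\int(N-N_x)(v)\,\varsigma'(t-v)\,dv .$$
Suppose $t_j^x<t_j-u$ with $u>0$. Then $N-N_x\ge1$ on $(t_j-u,t_j)$, and $N-N_x\ge-1$ elsewhere. So the derivative is at least $1-2\varsigma(t-t_j)-2\varsigma(t_j-u-t)$. Integrating over this interval gives
$$R(-e^{t_j})\big/R(-e^{t_j-u})\ge e^u/16.$$
For $z<0$, the $\pi_i(z)$ lie in $[0,1]$ and sum to $r$. Thus $R(z)$ is an average of variables distributed as $\chi_r^2/r$, and Jensen's inequality gives $\mathbb ER(z)^{\pm6s}\le2^{6s}$. The Markov and Cauchy–Schwarz inequalities now yield $\mathbb P\{t_j-t_j^x>u\}\le C^se^{-3su}$, and (A.6) follows.

**Step 4: partial fractions.** Put $\gamma_k(z)=\mu_k/(\mu_k-z)$; in this appendix $k$ is a summation index. By Lemma 3.1(c) and (3.2), the roots of $e_{r-1}(d(z)\setminus i)$ interlace those of $f$. Hence
$$\pi_i=\sum_k\omega_{ik}\gamma_k\quad(D_{ii}>0),\qquad\pi_i=\sum_k\omega_{ik}(1-\gamma_k)\quad(D_{ii}<0),$$
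with $\omega_{ik}\ge0$. At a repeated root we divide the residue equally among its copies.

Evaluating at $z=0$ or $z=\infty$ gives $\sum_k\omega_{ik}\le1$. The sum of the $\pi_i$ over $D_{ii}<0$ is $zf'/f=\sum_k(1-\gamma_k)$, and the sum over $D_{ii}>0$ is therefore $\sum_k\gamma_k$. Consequently
$$\sum_k\omega_{ik}\le1,\qquad\sum_i\omega_{ik}=2.\tag{A.7}$$

**Step 5: a smoothed root.** Let $h=h_r$ be the largest power of two not exceeding $r^{1/100}$. Put $\phi(u)=\varsigma(hu)$ and
$$S(t)=\sum_k\phi(t_k-t),\qquad S_x(t)=\sum_k\phi(t_k^x-t).$$
Define $\tau$ and $\tau_x$ by $S(\tau)=S_x(\tau_x)=j-\frac12$. Then
$$|\tau-t_j|\le\frac{\log(2r)}h,\qquad\Psi:=-S'(\tau)\ge\frac h4,\qquad|S''|\le h|S'|,\tag{A.8}$$
and likewise for $S_x$. The middle bound holds because $\phi'=h\phi(1-\phi)$ and $S(\tau)$ has distance $1/2$ from the integers.

For $r>r_0=\lceil C(p+1)^{200}\rceil$ we claim that
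$$\mathbb E\,e^{s(\tau-\tau_x)}\le1+Cr^{-1.3}.\tag{A.9}$$

Regard functions of $z$ as functions of $\zeta=\log z$, with primes denoting derivatives in $\zeta$. Let $\langle F\rangle(t)$ be the average of $F$ over the points $\zeta=t+\mathrm i\pi(2l-1)/h$, $1\le l\le h$. Then $\langle\gamma_k\rangle=\phi(t_k-t)$. Put
$$X=R-1=\frac1r\sum_i(x_i^2-1)\pi_i=\text{const}+\sum_k\xi_k\gamma_k,\qquad\xi_k=\frac1r\sum_i\operatorname{sign}(D_{ii})\,\omega_{ik}(x_i^2-1).$$
Averaging the logarithmic derivative of $R=f_x/f$ gives
$$S_x-S=-\big\langle X'/(1+X)\big\rangle.\tag{A.10}$$

At the averaging points, $\gamma_k$ and its first two derivatives are $O(h^3)$. By (A.7), the coefficient vectors of $X,X',X''$ in the variables $x_i^2-1$ have norm $O(h^3r^{-1/2})$. That of $\xi_k$ has norm at most $2/r$.

Let $\mathcal G$ be the event that all $|\xi_k|\le r^{-0.99}$, and that $|X|,|X'|,|X''|\le r^{-0.46}$ at the $h$ points with $t=\tau$. By (A.1),
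$$\mathbb P(\mathcal G^c)\le Cr\exp(-cr^{0.01}).$$

Write $\phi_k'=\phi'(t_k-\tau)$, so that $\Psi=\sum_k\phi_k'$. Put $Y=\sum_k\xi_k\phi_k'+\langle XX'\rangle(\tau)$. On $\mathcal G$, equation (A.10) and its derivative give
$$S_x(\tau)-S(\tau)=Y+O(r^{-1.38}),\qquad|Y|\le Cr^{-0.92}\Psi,\qquad S_x'(\tau)=-\Psi\big(1+O(r^{-0.92})\big).$$
Since $|S_x''|\le h|S_x'|$, it follows that on $\mathcal G$
$$\tau_x-\tau=Y/\Psi+O(r^{-1.38})=O(r^{-0.92}).\tag{A.11}$$

Next we bound $\mathbb EY$. We have $\mathbb E\xi_k=0$ and $\mathbb EX^2=2r^{-2}\sum_i\pi_i^2$, so $\mathbb EY=r^{-2}\sum_i\langle\pi_i^2\rangle'(\tau)$. For $t_l>t_k$, the identity $\gamma_k\gamma_l=(\mu_l\gamma_k-\mu_k\gamma_l)/(\mu_l-\mu_k)$ and the bound $|\phi''|\le h\phi'$ give
$$\big|\langle\gamma_k\gamma_l\rangle'(\tau)\big|=\Big|\phi_k'+\frac{\phi_k'-\phi_l'}{e^{t_l-t_k}-1}\Big|\le(h+1)(\phi_k'+\phi_l').$$
The bound extends to $t_l=t_k$ by continuity. It holds with $h+2$ for $(1-\gamma_k)(1-\gamma_l)$. By (A.7),
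$$|\mathbb EY|\le4(h+2)\Psi/r^2.$$

Since $\mathbb E(Y/\Psi)^2\le C$, restricting to $\mathcal G$ changes the mean of $Y/\Psi$ by $O(\mathbb P(\mathcal G^c)^{1/2})$. Thus (A.11) gives
$$\mathbb E[e^{s(\tau-\tau_x)};\mathcal G]\le1+Csr^{-1.38}+Cs^2r^{-1.84}.$$
By (A.6), (A.8) and Cauchy–Schwarz, the event $\mathcal G^c$ contributes at most $(Cr)^{2s}\mathbb P(\mathcal G^c)^{1/2}$. As $s\le r^{1/200}$, this proves (A.9).

**Step 6: induction.** Let $B_r$ be the least number at least $e^s$ such that $P\le B_re^{-s\tau}$ for all $r$-regular $D$ and all $1\le j\le r$. By (A.2) and (A.8), $B_r\le(C(r_0+p))^{7s}$ for $r\le r_0$.

Let $r>r_0$ and condition on $x$. We claim that the conditional failure probability is at most
$$B_{r-1}\,e^{s(r^{-2}+\epsilon_r)}e^{-s\tau_x},\tag{A.12}$$
where $\epsilon_r=0$ if $h_r=h_{r-1}$, and $\epsilon_r=3\log(2r)/h_r$ otherwise.

This is trivial if $\tau_x<1$. Otherwise put $t=\tau_x-r^{-2}$ and $S_*(t)=\int N_*(v)\phi'(v-t)\,dv$, the smoothed count for $D/x$. By (A.5) and (A.8),
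$$\iota(D)+S_*(t)\ge S_x(t)-r\phi(-t)\ge j-\tfrac12+\tfrac18r^{-2}-re^{-h/2}>j-\tfrac12 .$$
If $j=\iota(D)$, failure is impossible. If not, then $1\le j-\iota(D)\le r-1$, and the smoothed root of $D/x$ with index $j-\iota(D)$ exceeds $t$. Replacing $h_r$ by $h_{r-1}$ moves this root by at most $\epsilon_r$, by (A.8). Now (A.3) and the definition of $B_{r-1}$ give (A.12).

Taking expectations and using (A.9),
$$B_r\le B_{r-1}(1+Cr^{-1.3})\,e^{s(r^{-2}+\epsilon_r)}.$$
The $\epsilon_r$ vanish except at $r=2^{100i}$, so their sum is an absolute constant. Hence $B_r\le(p+2)^{Cs}$ for all $r$. Finally $|\tau-t_j|\le C$ by (A.8), and so $P\le C_p^se^{-st_j}$. **Q.E.D.**
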